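\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\begin{document}

\title{Critical curves, caustics, and the number of images in the charged NUT--de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The exact lens map of a charged NUT--de Sitter black hole can be evaluated with elliptic integrals, but its critical curves have so far only been conjectured. In this paper we determine all of them, together with the caustics and the number of images of every source. The results hold for all black hole parameters with positive mass and gravitomagnetic charge and for all radius coordinates $r_{O}<r_{L}$ of observer and sources outside the photon sphere. We first reduce the lens map to one complex equation, which shows that all images of a point source lie on a straight line displaced from the center of the shadow. We then prove that the critical curves are two alternating sequences of circles. One consists of Einstein rings. The other consists of folds, exactly one per winding, and cusps never occur. The fold caustics are concentric circles which accumulate at an explicitly known radius. A source has infinitely many images if and only if its line meets the shadow. Otherwise it has a finite number of images, which we determine, and in a cap behind the black hole it has none of any order. Finally, we show that an arbitrarily small piece of the lens map fixes the mass, both charges, the cosmological constant, $r_{O}$, and $r_{L}$ up to a common scale.
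\end{abstract}

\maketitle

\section{Introduction}
The charged NUT--de Sitter metric is a solution of the Einstein-Maxwell equations with cosmological constant $\Lambda$ \cite{Griffiths2009}. It generalizes the vacuum metric of Newman \emph{et al.} \cite{Newman1963} and describes a nonrotating black hole with mass parameter $m$, electric charge $e$, and gravitomagnetic charge $n$. The gravitomagnetic charge comes with singularities on the axis, the Misner strings \cite{Misner1963}, whose position is controlled by a further parameter $C$ \cite{Manko2005}. Cl\'{e}ment \emph{et al.} \cite{Clement2015} argued that geodesics can be continued through the strings. Whether gravitomagnetic charges exist is unknown, and gravitational lensing is one of the few ways to search for them.

Zimmerman and Shahir \cite{Zimmerman1989} showed that the geodesics of the NUT metric lie on cones. Nouri-Zonoz and Lynden-Bell \cite{NouriZonoz1997,LyndenBell1998} combined the geometry of these cones with the weak-field bending angle. They found that the images are twisted and that, in this approximation, a source has two images or, inside a small disk behind the lens, none. Wei \emph{et al.} \cite{Wei2012} treated nearly equatorial rays in the Kerr-NUT metric in the strong deflection limit. Halla and Perlick studied the exact deflection angle on the cones for the NUT metric \cite{Halla2020} and the charged NUT metric \cite{Halla2023}. The exact lens map for observers and sources at finite distances was constructed by Frost \cite{Frost2022}, who later extended it to massive particles \cite{Frost2023}. From plots of this map he conjectured that the critical curves are circles, and he left the analysis of the Jacobian open. More recently de Leon \emph{et al.} \cite{deLeon2025} observed by numerical ray tracing that a region behind a NUT black hole is missing from the primary and secondary images, and Willenborg \cite{Willenborg2026} calculated wave-optical images.

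To our knowledge none of these works determines the critical curves and caustics of the exact lens map or the number of images of a given source. For Schwarzschild and Kerr-Newman black holes a generic source has infinitely many images \cite{Perlick2004,Hasse2006}. We will see that this fails as soon as $n\neq0$. The mechanism is related to the rainbows in the classical scattering of an electric charge by a magnetic monopole \cite{Boulware1976,Schwinger1976}. For a black hole, however, the angle swept out on the cone is an elliptic integral which depends on five dimensionless parameters and diverges at the photon sphere. That the critical curves are circles follows from symmetry. The difficult part is to find out how many circles there are. For this purpose we will prove a differential inequality for the swept angle which holds in the whole parameter range. It leads to a complete classification of the critical curves and to an exact count of the images. We will also show that the lens map has no degeneracy apart from the overall scale.

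In Sec.~\ref{Sec:NUT} we fix the class of spacetimes. In Sec.~\ref{Sec:EoM} we bring the equations of motion into a convenient form and derive the inequality. In Sec.~\ref{Sec:Lensing} we obtain the lens equation, the critical curves, the number of images, and the parameters. Section~\ref{Sec:Summary} contains our conclusions, and two appendices contain the estimates used in Sec.~\ref{Sec:EoM}. The speed of light and Newton's constant are set to one.

\section{The charged NUT--de Sitter spacetime}\label{Sec:NUT}
We use the line element \cite{Griffiths2009,Frost2022}
\begin{equation}\label{eq:line}
\mathrm{d}s^2=-\frac{Q}{\rho}\left(\mathrm{d}t+2n(\cos\vartheta+C)\mathrm{d}\varphi\right)^2+\frac{\rho}{Q}\mathrm{d}r^2+\rho\left(\mathrm{d}\vartheta^2+\sin^2\vartheta\,\mathrm{d}\varphi^2\right),
\end{equation}
where $\rho=r^2+n^2$ and
\begin{equation}
Q=-\frac{\Lambda}{3}r^4+(1-2\Lambda n^2)r^2-2mr+e^2-n^2(1-\Lambda n^2).
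\end{equation}
We assume $m>0$, $n>0$, and $\Lambda\geq0$. The case $n<0$ follows by a reflection. We also assume that the metric describes a black hole. By this we mean that the roots of $Q$ are real and ordered as
\begin{equation}\label{eq:horizons}
r_{\mathrm{C}-}<r_{\mathrm{H,i}}\leq r_{\mathrm{H,o}}<r_{\mathrm{C}+},\qquad r_{\mathrm{H,o}}>0,
\end{equation}
where $r_{\mathrm{C}\pm}=\pm\infty$ for $\Lambda=0$. Extremal black holes are included. The domain of outer communication is $r_{\mathrm{H,o}}<r<r_{\mathrm{C}+}$. As in Refs.~\cite{Clement2015,Frost2022} we regard the Misner strings as transparent. We only need the spatial paths of light rays, which are smooth at the axis and do not depend on $C$.

It will be useful to split off the cosmological constant. With
\begin{equation}
a=1-\frac{4}{3}\Lambda n^2,\qquad \tilde{m}=\frac{m}{a},\qquad p=\frac{e^2}{a}-n^2,\qquad \Delta=r^2-2\tilde{m}r+p
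\end{equation}
we have
\begin{equation}\label{eq:split}
Q=a\Delta-\frac{\Lambda}{3}\rho^2.
\end{equation}
For $\Lambda>0$ the squares of the roots of $Q$ add up to $6(1-2\Lambda n^2)/\Lambda$. This number is positive, and therefore we always have $1/3<a\leq1$.

\section{Equations of motion}\label{Sec:EoM}
We normalize the energy of a light ray to $E=1$ and write the Carter constant as $K=b^2$ with $b\geq0$. In terms of the Mino parameter $\lambda$ the spatial equations of motion are \cite{Frost2022}
\begin{equation}\label{eq:EoMr}
\left(\frac{\mathrm{d}r}{\mathrm{d}\lambda}\right)^2=\rho^2-b^2Q,
\end{equation}
\begin{equation}\label{eq:EoMang}
\left(\frac{\mathrm{d}\vartheta}{\mathrm{d}\lambda}\right)^2+\sin^2\vartheta\left(\frac{\mathrm{d}\varphi}{\mathrm{d}\lambda}\right)^2=b^2,\qquad
\frac{\mathrm{d}\varphi}{\mathrm{d}\lambda}=\frac{L_{z}+2n(\cos\vartheta+C)}{\sin^2\vartheta}.
\end{equation}
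We will follow light rays into the past and thus use the parameter $\tau=-\lambda$.

\subsection{The angular motion}
Let $\mathbf{x}$ be the unit vector with spherical coordinates $(\vartheta,\varphi)$ and let a dot denote $\mathrm{d}/\mathrm{d}\tau$. The angular geodesic equations, whose first integrals are Eqs.~(\ref{eq:EoMang}), can be written as $\ddot{\mathbf{x}}+b^2\mathbf{x}=2n\,\mathbf{x}\times\dot{\mathbf{x}}$. They have the well-known conserved vector \cite{Zimmerman1989,LyndenBell1998}
\begin{equation}\label{eq:J}
\mathbf{J}=\mathbf{x}\times\dot{\mathbf{x}}+2n\mathbf{x},\qquad J=|\mathbf{J}|=\sqrt{b^2+4n^2}.
\end{equation}
It follows that $\dot{\mathbf{x}}=\mathbf{J}\times\mathbf{x}$. Hence $\mathbf{x}$ rotates uniformly about $\mathbf{J}$ on a cone with half opening angle $\alpha$, where
\begin{equation}\label{eq:alpha}
\sin\alpha=\frac{b}{J},\qquad\cos\alpha=\frac{2n}{J}.
\end{equation}
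We call the rotation angle $\chi=J\tau$ the \emph{phase} of the light ray.

\subsection{The $r$ motion}\label{Sec:EoMr}
We replace $r$ by the angle $\xi$ defined by $r=n\cot(\xi/2)$, so that $\mathrm{d}\xi=-2n\,\mathrm{d}r/\rho$ and $r=\infty$ corresponds to $\xi=0$. As potential we use
\begin{equation}\label{eq:U}
U=\frac{4n^2\Delta}{\rho^2}=\sin^2\xi-\frac{2\tilde{m}}{n}\sin\xi\,(1-\cos\xi)+\frac{p}{n^2}(1-\cos\xi)^2.
\end{equation}
This is a trigonometric polynomial of degree two. From Eq.~(\ref{eq:split}) we get $1+4n^2Q/\rho^2=a(1+U)$, and Eq.~(\ref{eq:EoMr}) becomes
\begin{equation}\label{eq:EoMxi}
\left(\frac{\mathrm{d}\xi}{\mathrm{d}\chi}\right)^2=1-\frac{1+U}{y^2}=\frac{\varepsilon-U}{y^2},\qquad y=\frac{1}{\sqrt{a}\sin\alpha},\qquad\varepsilon=y^2-1.
\end{equation}
The cosmological constant has been absorbed into $\tilde{m}$, $p$, and $y$. For $n=0$ the analogous observation is due to Islam \cite{Islam1983}.

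The derivative of the potential is
\begin{equation}\label{eq:P}
\frac{\mathrm{d}U}{\mathrm{d}\xi}=\frac{4nP}{\rho^2},\qquad P=r^3-3\tilde{m}r^2+(2p-n^2)r+\tilde{m}n^2.
\end{equation}
By Eq.~(\ref{eq:horizons}) and Rolle's theorem the function $Q/\rho^2$ has a critical point in each of the intervals $(r_{\mathrm{C}-},r_{\mathrm{H,i}})$, $[r_{\mathrm{H,i}},r_{\mathrm{H,o}}]$, and $(r_{\mathrm{H,o}},r_{\mathrm{C}+})$. Thus the cubic $P$ has three simple real roots. The largest one, $r_{\mathrm{ph}}>0$, is the radius coordinate of the photon sphere. We mark quantities evaluated there with the subscript ph. We will need the following two properties of $U$.
\begin{enumerate}[label={(U\arabic*)}]
\item Per period $U$ has four simple real critical points, namely $\xi=0$ and the roots of $P$. Since $\mathrm{d}U/\mathrm{d}\xi$ has degree two, there are no further critical points in the complex plane.
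\item On $[0,\xi_{\mathrm{ph}}]$ the potential increases from $0$ to $U_{\mathrm{ph}}$. To the left of $\xi=0$ it rises to its other maximum. This maximum is higher than $U_{\mathrm{ph}}$ because $U(-\xi)>U(\xi)$ for $0<\xi<\pi$.
\end{enumerate}

\subsection{An inequality for the phase}\label{Sec:Ineq}
For $0<\varepsilon<U_{\mathrm{ph}}$ let $\xi_{\mathrm{t}}\in(0,\xi_{\mathrm{ph}})$ be the turning point, $U(\xi_{\mathrm{t}})=\varepsilon$. We define
\begin{equation}\label{eq:ell}
\chi_{\infty}=y\,\ell(\varepsilon),\qquad\ell(\varepsilon)=2\int_{0}^{\xi_{\mathrm{t}}}\frac{\mathrm{d}\xi}{\sqrt{\varepsilon-U}}.
\end{equation}
For $\Lambda=0$ this is the total phase of a ray which comes from infinity and returns to infinity. For $\Lambda>0$ it is only an auxiliary function. We will now show that
\begin{equation}\label{eq:key}
D=\frac{\mathrm{d}\chi_{\infty}}{\mathrm{d}y}>0\qquad\text{and}\qquad\frac{\mathrm{d}D}{\mathrm{d}y}<\frac{y}{4}D^3.
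\end{equation}
We write $\delta=U_{\mathrm{ph}}-\varepsilon$ and denote derivatives of $\ell$ with respect to $\varepsilon$ by primes. In Appendices~\ref{Sec:AppA} and \ref{Sec:AppB} we prove the estimates
\begin{equation}\label{eq:upper}
\delta\,\ell''\leq\frac{5}{2}\ell',
\end{equation}
\begin{equation}\label{eq:lower}
\ell\geq\pi,\qquad\ell'\geq\frac{3\pi}{16}\,U_{\mathrm{ph}}^{-1/8}\delta^{-7/8}.
\end{equation}
With $q=2y^2\ell'/(3\pi)$ they give
\begin{equation}\label{eq:q}
q\geq\frac{1+\varepsilon}{8(\varepsilon+\delta)^{1/8}\delta^{7/8}},\qquad D=\ell+2y^2\ell'\geq\pi(1+3q)>0.
\end{equation}
The second inequality in Eq.~(\ref{eq:key}) is equivalent to $8\,\mathrm{d}D/\mathrm{d}\varepsilon<D^3$. For its two sides we have
\begin{equation}
8\frac{\mathrm{d}D}{\mathrm{d}\varepsilon}=24\ell'+16y^2\ell''\leq3\pi q\left(12+\frac{20}{\delta}\right),\qquad
D^3>3\pi q\left(29+88q+88q^2\right),
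\end{equation}
where we used $y>1$, $3\pi^2>29$, and $9\pi^2>88$. It is therefore sufficient to show that
\begin{equation}\label{eq:suff}
\frac{20}{\delta}\leq17+88q+88q^2.
\end{equation}
We distinguish two cases. In both we use Bernoulli's inequality $(1+8\varepsilon)^{1/8}\leq1+\varepsilon$.

Case 1: For $\delta\geq1/8$ we have $(\varepsilon+\delta)^{1/8}\leq\delta^{1/8}(1+\varepsilon)$. Thus Eq.~(\ref{eq:q}) gives $q\geq1/(8\delta)$, i.e., $20/\delta\leq160q$. Now Eq.~(\ref{eq:suff}) follows because $88q^2-72q+17$ has a negative discriminant.

Case 2: For $\delta<1/8$ we have $(\varepsilon+\delta)^{1/8}\leq8^{-1/8}(1+\varepsilon)$. Thus $q\geq(8\delta)^{-7/8}>1$ and $20/\delta\leq160q^{8/7}\leq160q^{3/2}\leq80(q+q^2)$, which again gives Eq.~(\ref{eq:suff}).

This completes the proof of Eq.~(\ref{eq:key}).

\section{Gravitational lensing}\label{Sec:Lensing}
\subsection{The observer's celestial sphere and the sphere of light sources}
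We consider a stationary observer at $(r_{O},\mathbf{x}_{O})$ and stationary light sources at $(r_{L},\mathbf{x}_{L})$, where
\begin{equation}\label{eq:config}
r_{\mathrm{ph}}<r_{O}<r_{L}<r_{\mathrm{C}+}.
\end{equation}
This is the configuration of Ref.~\cite{Frost2022}, and we use the same celestial coordinates. The latitude $\Sigma$ is measured from the direction towards the black hole. The longitude $\Psi$ is defined such that the past-directed ray starts with
\begin{equation}\label{eq:init}
\dot{r}=-\rho(r_{O})\cos\Sigma,\qquad\dot{\mathbf{x}}=b\,\mathbf{u}(\Psi),\qquad\mathbf{u}(\Psi)=\cos\Psi\,\mathbf{e}_{\vartheta}-\sin\Psi\,\mathbf{e}_{\varphi},
\end{equation}
where $\mathbf{e}_{\vartheta}$ and $\mathbf{e}_{\varphi}$ are the coordinate unit vectors at $\mathbf{x}_{O}$ and
\begin{equation}\label{eq:b}
b=b_{O}\sin\Sigma,\qquad b_{O}=\frac{\rho(r_{O})}{\sqrt{Q(r_{O})}}.
\end{equation}
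The shadow is the disk $\Sigma\leq\Sigma_{\mathrm{ph}}$, where $\sin\Sigma_{\mathrm{ph}}=b_{\mathrm{ph}}/b_{O}$ and $b_{\mathrm{ph}}=\rho(r_{\mathrm{ph}})/\sqrt{Q(r_{\mathrm{ph}})}$ \cite{Grenzebach2014,Frost2022}. Every ray with $\Sigma_{\mathrm{ph}}<\Sigma\leq\pi$ meets the sphere $r=r_{L}$ exactly once.

On this sphere we use polar coordinates $(\gamma,\Phi)$ centered on the observer's radial direction,
\begin{equation}
\mathbf{x}_{L}=\cos\gamma\,\mathbf{x}_{O}+\sin\gamma\,\mathbf{u}(\Phi).
\end{equation}
They differ from $(\vartheta_{L},\varphi_{L})$ only by a rotation. A source with $\gamma=0$ lies behind the observer, and a source with $\gamma=\pi$ lies behind the black hole.

\subsection{The lens equation}\label{Sec:LensEq}
From now on $\chi$ denotes the phase accumulated between $r_{O}$ and $r_{L}$. It depends only on $\Sigma$. Rays with $\Sigma\geq\pi/2$ move outward, and Eq.~(\ref{eq:EoMxi}) gives
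\begin{equation}\label{eq:chiout}
\chi=\int_{\xi_{L}}^{\xi_{O}}\frac{y\,\mathrm{d}\xi}{\sqrt{y^2-1-U}}.
\end{equation}
Rays with $\Sigma_{\mathrm{ph}}<\Sigma<\pi/2$ pass through the turning point, and we get
\begin{equation}\label{eq:chiin}
\chi=\chi_{\infty}-\left(\int_{0}^{\xi_{O}}+\int_{0}^{\xi_{L}}\right)\frac{y\,\mathrm{d}\xi}{\sqrt{y^2-1-U}}.
\end{equation}
Up to normalization these are the elliptic integrals of the first kind which give the Mino parameter in Ref.~\cite{Frost2022}.

The vector $\mathbf{x}_{L}$ results from rotating $\mathbf{x}_{O}$ by the angle $\chi$ about the axis $\mathbf{J}/J=\cos\alpha\,\mathbf{x}_{O}+\sin\alpha\,\mathbf{x}_{O}\times\mathbf{u}(\Psi)$. Rodrigues' formula gives
\begin{equation}\label{eq:rot}
\mathbf{x}_{L}=(1-2F^2)\mathbf{x}_{O}+2F\left(\cos\frac{\chi}{2}\,\mathbf{u}(\Psi)+\cos\alpha\sin\frac{\chi}{2}\,\mathbf{x}_{O}\times\mathbf{u}(\Psi)\right),\qquad F=\sin\alpha\sin\frac{\chi}{2}.
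\end{equation}
This geometric step is equivalent to Eqs.~(10) and (11) of Nouri-Zonoz and Lynden-Bell \cite{NouriZonoz1997}, who insert the weak-field value of the phase. We now use $\mathbf{x}_{O}\times\mathbf{u}(\Psi)=\mathbf{u}(\Psi-\pi/2)$ and $1-F^2=\cos^2(\chi/2)+\cos^2\alpha\sin^2(\chi/2)$. Then the exact lens equation takes the form
\begin{equation}\label{eq:lens}
\tan\frac{\gamma}{2}\,\mathrm{e}^{i\Phi}=\frac{b\,\mathrm{e}^{i\Psi}\sin(\chi/2)}{J\cos(\chi/2)+2in\sin(\chi/2)}.
\end{equation}
In particular, we have
\begin{equation}\label{eq:mod}
\sin\frac{\gamma}{2}=|F|,
\end{equation}
and $\Phi-\Psi$ depends only on $\Sigma$. For $\gamma\neq0$ we can rearrange Eq.~(\ref{eq:lens}) to
\begin{equation}\label{eq:imageline}
b\,\mathrm{e}^{i(\Psi-\Phi)}=\tan\frac{\gamma}{2}\left(J\cot\frac{\chi}{2}+2in\right).
\end{equation}
The imaginary part of this equation does not contain the phase:
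\begin{equation}\label{eq:straight}
b\sin(\Psi-\Phi)=2n\tan\frac{\gamma}{2}.
\end{equation}
The number $b\,\mathrm{e}^{i\Psi}=b_{O}\sin\Sigma\,\mathrm{e}^{i\Psi}$ is the orthographic projection of the observer's sky. In this projection \emph{all images of a point source lie on one straight line, whose distance from the center of the shadow is $2n\tan(\gamma/2)$}. We call it the image line. The twist changes from image to image in just such a way that the images stay collinear.

\subsection{The phase as coordinate on the sky}\label{Sec:Phase}
The function $\chi(\Sigma)$ is real analytic on $(\Sigma_{\mathrm{ph}},\pi]$. Indeed, $r(\tau)$ solves an analytic second-order equation with the initial data of Eq.~(\ref{eq:init}), and it crosses $r_{L}$ with $\dot{r}>0$. At $\Sigma=\pi$ the phase has the value $\chi_{0}=\xi_{O}-\xi_{L}\in(0,\pi)$. For $\Sigma\rightarrow\Sigma_{\mathrm{ph}}$ it diverges because $\varepsilon-U$ develops a double root.

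We now show that $\mathrm{d}\chi/\mathrm{d}\Sigma<0$ on $(\Sigma_{\mathrm{ph}},\pi)$, so that we can use $\chi\in(\chi_{0},\infty)$ in place of $\Sigma$, and that the function $Y(\chi)=1/\sin\alpha=\sqrt{a}\,y$ satisfies
\begin{equation}\label{eq:convex}
Y''+\frac{1}{4}Y>0.
\end{equation}
Here and in the rest of this section a prime denotes $\mathrm{d}/\mathrm{d}\chi$, while a subscript $y$ denotes $\mathrm{d}/\mathrm{d}y$. Equations~(\ref{eq:alpha}) and (\ref{eq:b}) give
\begin{equation}\label{eq:ySigma}
y^2=y_{O}^2+\frac{4n^2}{ab_{O}^2}\cot^2\Sigma,\qquad y_{O}^2=1+U(\xi_{O}).
\end{equation}
The integrand $f=y/\sqrt{y^2-1-U}$ in Eqs.~(\ref{eq:chiout}) and (\ref{eq:chiin}) is decreasing and convex in $y$, since
\begin{equation}
f_{y}=-\frac{1+U}{(y^2-1-U)^{3/2}},\qquad f_{yy}=\frac{3y(1+U)}{(y^2-1-U)^{5/2}}.
\end{equation}

Case 1: For $\Sigma>\pi/2$ Eq.~(\ref{eq:chiout}) gives $\chi_{y}<0$ and $\chi_{yy}>0$. Since $y$ increases with $\Sigma$, we have $\mathrm{d}\chi/\mathrm{d}\Sigma<0$. In addition $y''=-\chi_{yy}/\chi_{y}^3>0$.

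Case 2: For $\Sigma<\pi/2$ Eq.~(\ref{eq:chiin}) gives $\chi_{y}>D>0$ and $\chi_{yy}<D_{y}$. Since $y$ now decreases with $\Sigma$, we again have $\mathrm{d}\chi/\mathrm{d}\Sigma<0$. From Eq.~(\ref{eq:key}) we obtain $\chi_{yy}<yD^3/4<y\chi_{y}^3/4$, which means $y''>-y/4$.

Case 3: To treat $\Sigma=\pi/2$ we note that for $\Sigma<\pi/2$
\begin{equation}\label{eq:diff}
\chi(\Sigma)-\chi(\pi-\Sigma)=2\int_{\xi_{O}}^{\xi_{\mathrm{t}}}\frac{y\,\mathrm{d}\xi}{\sqrt{\varepsilon-U}}.
\end{equation}
For $\Sigma\rightarrow\pi/2$ the right-hand side is asymptotic to $4y_{O}\sqrt{y^2-y_{O}^2}/(\mathrm{d}U/\mathrm{d}\xi)|_{\xi_{O}}$. By Eq.~(\ref{eq:ySigma}) this is a positive multiple of $\cot\Sigma$, and thus $\mathrm{d}\chi/\mathrm{d}\Sigma<0$ at $\Sigma=\pi/2$. Since $y$ has a nondegenerate minimum there, we also have $y''>0$.

This proves both statements. We write $\chi_{\perp}=\chi(\pi/2)$. The angle $\alpha$ increases from $0$ on $(\chi_{0},\chi_{\perp}]$, and on $[\chi_{\perp},\infty)$ it decreases strictly to $\alpha_{\mathrm{ph}}=\arctan[b_{\mathrm{ph}}/(2n)]$.

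\subsection{Critical curves and caustics}\label{Sec:Crit}
The lens map has the form $(\Sigma,\Psi)\mapsto(\gamma(\Sigma),\Psi+\text{function of }\Sigma)$ with $\cos\gamma=1-2F^2$. Therefore its Jacobian, i.e., the ratio of the solid angles on the sphere of light sources and on the sky, is
\begin{equation}\label{eq:Jac}
\mathcal{J}=-\frac{\mathrm{d}\cos\gamma}{\mathrm{d}\cos\Sigma}=\frac{4FF'}{\sin\Sigma}\left|\frac{\mathrm{d}\chi}{\mathrm{d}\Sigma}\right|.
\end{equation}
We chose the sign such that the direct image has positive parity. At $\Sigma=\pi$ the Jacobian has the nonzero limit $b_{O}^2\sin^2(\chi_{0}/2)/n^2$. Thus the critical points are exactly the zeros of $F$ and $F'$ with $\chi>\chi_{0}$.

The zeros of $F=\sin(\chi/2)/Y$ are $\chi=2\pi k$ with $k=1,2,\dots$. They divide the sky outside the shadow into bands. The first band is $\chi_{0}<\chi<2\pi$, and for $k\geq2$ the $k$th band is $2\pi(k-1)<\chi<2\pi k$. To find the zeros of $F'$ we write
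\begin{equation}
F'=\frac{w}{Y^2},\qquad w=\frac{1}{2}Y\cos\frac{\chi}{2}-Y'\sin\frac{\chi}{2},\qquad w'=-\left(Y''+\frac{1}{4}Y\right)\sin\frac{\chi}{2}.
\end{equation}
By Eq.~(\ref{eq:convex}) $w'$ does not vanish inside a band. At $\chi=2\pi k$ we have $w=(-1)^kY/2$, and close to $\chi_{0}$ we have $w>0$ because $\chi_{0}<\pi$ and $Y'<0$. Hence $w$ has exactly one zero $\chi_{k}$ in the $k$th band, and this zero is simple. At $\chi_{k}$ the function $\gamma(\chi)$ has a nondegenerate maximum. In the local coordinates $(\chi,\Phi)$ the lens map is $(\chi,\Phi)\mapsto(\gamma(\chi),\Phi)$, and so it has a fold there.

We have obtained our first main result. \emph{For every black hole of Sec.~\ref{Sec:NUT} and all radius coordinates satisfying Eq.~(\ref{eq:config}) the critical curves are exactly the following circles around the shadow.}
\begin{enumerate}[label={(\arabic*)}]
\item \emph{The Einstein rings $\chi=2\pi k$, $k\geq1$. All of them are mapped to the point caustic $\gamma=0$.}
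\item \emph{One circle of folds $\chi=\chi_{k}$ in each band. It is mapped onto the circular caustic $\gamma=\gamma_{k}\in(0,\pi)$, where}
\begin{equation}\label{eq:fold}
\cot\frac{\chi_{k}}{2}=\frac{2Y'(\chi_{k})}{Y(\chi_{k})},\qquad\sin\frac{\gamma_{k}}{2}=\frac{1}{\sqrt{Y(\chi_{k})^2+4Y'(\chi_{k})^2}}.
\end{equation}
\end{enumerate}
\emph{In particular, the caustics have no cusps.}

This proves the conjecture of Ref.~\cite{Frost2022}. The sharp noncircular lines in the lens maps shown there are not critical curves. They arise because the image order is defined through $\Delta\varphi$, which jumps when a ray is moved across the axis. For $n=0$ we would have $Y=1$, $\chi_{k}=(2k-1)\pi$, and $\gamma_{k}=\pi$. So the gravitomagnetic charge leaves the point caustic behind the observer intact, while it splits the point caustic behind the black hole into infinitely many circles.

Next we determine the order of these circles. Since $\sin(\gamma_{k}/2)$ is the maximum of $|F|$ in the $k$th band, we have
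\begin{equation}\label{eq:bounds}
2\alpha\big((2k-1)\pi\big)\leq\gamma_{k}\leq2\sup_{\text{band }k}\alpha.
\end{equation}
Let $k_{0}$ be the smallest positive integer with $(2k_{0}-1)\pi\geq\chi_{\perp}$. For $k\geq k_{0}$ the angle $\alpha$ decreases strictly beyond $\chi=(2k-1)\pi$. Thus Eq.~(\ref{eq:bounds}) gives
\begin{equation}\label{eq:order}
\gamma_{k_{0}}>\gamma_{k_{0}+1}>\dots>\gamma_{\infty},\qquad\gamma_{\infty}=\lim_{k\rightarrow\infty}\gamma_{k}=2\arctan\frac{b_{\mathrm{ph}}}{2n}.
\end{equation}
The limit does not depend on $r_{O}$ and $r_{L}$.

For a sufficiently distant observer we have $k_{0}=1$. To make this explicit we use the increasing function $G=\rho\sqrt{\Delta}/P$ of Appendix~\ref{Sec:AppB}. Equations~(\ref{eq:chiout}) and (\ref{eq:ellG}) give $\chi_{\perp}<y_{O}\ell(y_{O}^2-1)/2\leq\pi y_{O}G|_{r_{O}}/2$. Hence $k_{0}=1$ whenever
\begin{equation}\label{eq:far}
\Delta\left(\rho^2+4n^2\Delta\right)\leq4P^2\qquad\text{at }r=r_{O}.
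\end{equation}
This condition holds for large $r_{O}$. It also holds for all lens maps plotted in Ref.~\cite{Frost2022}, for which $r_{O}=8m$, $n\leq m/2$, $e\leq3m/4$, and $\Lambda\leq1/(200m^2)$. There the left-hand side is below $2.1\times10^5m^6$ and the right-hand side is above $3.9\times10^5m^6$.

\subsection{The number of images}\label{Sec:Count}
Consider a source with $\gamma>0$. Each solution $\chi$ of Eq.~(\ref{eq:mod}) gives exactly one image, because Eq.~(\ref{eq:lens}) then fixes $\Psi$. In the $k$th band $|F|$ rises strictly from $0$ to $\sin(\gamma_{k}/2)$ and then falls strictly back to $0$. Therefore this band contains two images of opposite parity for $\gamma<\gamma_{k}$, one critical image for $\gamma=\gamma_{k}$, and no image for $\gamma>\gamma_{k}$.

This is our second main result. \emph{The number of images of a source with $\gamma>0$ is}
\begin{equation}\label{eq:N}
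\mathcal{N}(\gamma)=2\,\#\{k:\gamma_{k}>\gamma\}+\#\{k:\gamma_{k}=\gamma\}.
\end{equation}
\emph{It is infinite for $\gamma\leq\gamma_{\infty}$ and finite for $\gamma>\gamma_{\infty}$. If $k_{0}=1$, in particular if Eq.~(\ref{eq:far}) holds, then}
\begin{equation}\label{eq:table}
\mathcal{N}(\gamma)=\begin{cases}
0&\text{for }\gamma_{1}<\gamma\leq\pi,\\
2k-1&\text{for }\gamma=\gamma_{k},\\
2k&\text{for }\gamma_{k+1}<\gamma<\gamma_{k},\\
\infty&\text{for }0<\gamma\leq\gamma_{\infty}.
\end{cases}
\end{equation}
In this case every nonnegative integer occurs as the number of images of some source. A source at $\gamma=0$ is seen at $\Sigma=\pi$ and on all Einstein rings.

By Eqs.~(\ref{eq:straight}) and (\ref{eq:order}) the condition $\gamma\leq\gamma_{\infty}$ says that the image line meets the closed disk $b\leq b_{\mathrm{ph}}$. So a source has infinitely many images exactly when its image line meets the shadow. Sources with $\gamma>\max_{k}\gamma_{k}$ have no image of any order. Since $\gamma_{k}\leq2\alpha(\chi_{\perp})$, the angular radius of this blind cap satisfies
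\begin{equation}
2\arctan\frac{2n}{b_{O}}\leq\pi-\max_{k}\gamma_{k}<2\arctan\frac{2n}{b_{\mathrm{ph}}}.
\end{equation}
The blind cap is the exact counterpart of the invisible disk in the weak-field calculation of Ref.~\cite{NouriZonoz1997} and of the hidden region seen numerically in Ref.~\cite{deLeon2025}. The two weak-field images belong to the first band.

We can also say how fast the number of images grows when $\gamma$ decreases to $\gamma_{\infty}$. Because the maximum of $U$ is nondegenerate, the phase has the usual logarithmic divergence \cite{Bozza2002}
\begin{equation}
\chi=-\frac{1}{\mu}\ln(U_{\mathrm{ph}}-\varepsilon)+O(1),\qquad\mu^2=-\frac{1}{2(1+U_{\mathrm{ph}})}\left.\frac{\mathrm{d}^2U}{\mathrm{d}\xi^2}\right|_{\xi_{\mathrm{ph}}}=1-\frac{2e^2\sin^2\alpha_{\mathrm{ph}}}{\rho(r_{\mathrm{ph}})}.
\end{equation}
In the last step we used Eq.~(\ref{eq:P}) and $P(r_{\mathrm{ph}})=0$. Close to the shadow $\alpha-\alpha_{\mathrm{ph}}$ is asymptotically proportional to $U_{\mathrm{ph}}-\varepsilon$. Hence Eq.~(\ref{eq:bounds}) gives $\ln(\gamma_{k}-\gamma_{\infty})=-2\pi\mu k+O(1)$, and
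\begin{equation}
\mathcal{N}(\gamma)=\frac{1}{\pi\mu}\ln\frac{1}{\gamma-\gamma_{\infty}}+O(1).
\end{equation}
For $e=0$ we have $\mu=1$ for all values of $m$, $n$, and $\Lambda$.

The count extends to sources which are closer to the black hole than the observer. The isometry $(t,\varphi)\mapsto(-t,-\varphi)$ reverses the time orientation of light rays and preserves $\gamma$. Thus for $r_{\mathrm{ph}}<r_{L}<r_{O}$ the number of images is given by Eq.~(\ref{eq:N}) with $r_{O}$ and $r_{L}$ interchanged. For $r_{\mathrm{H,o}}<r_{L}<r_{\mathrm{ph}}<r_{O}$ only rays with $\alpha<\alpha_{\mathrm{ph}}$ connect source and observer, and their phase diverges for $\alpha\rightarrow\alpha_{\mathrm{ph}}$. Then Eq.~(\ref{eq:mod}) shows that a source has infinitely many images for $\gamma<\gamma_{\infty}$ and none for $\gamma\geq\gamma_{\infty}$.

\subsection{Recovering the parameters}\label{Sec:Inverse}
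The angular radius of the shadow is a single number and cannot separate the parameters. In Ref.~\cite{Frost2022} a partial lens map was expected to constrain $n$ but to leave a degeneracy in $\Lambda$, $e$, $r_{O}$, and $r_{L}$. Our third main result is that for exact data only the overall scale remains free. \emph{The lens map $(\Sigma,\Psi)\mapsto(\gamma,\Phi)$ on any nonempty open part of the sky outside the shadow determines $n/m$, $e^2/m^2$, $\Lambda m^2$, $r_{O}/m$, and $r_{L}/m$ uniquely.} We show this in three steps.

First, one point with $\gamma\neq0$ gives $b_{O}/n$ through Eqs.~(\ref{eq:b}) and (\ref{eq:straight}). Thus we know $Y$ as a function of $\Sigma$ on the whole sky. The real part of Eq.~(\ref{eq:imageline}) then gives $\chi$ modulo $2\pi$ on an interval of latitudes. Since $\chi(\Sigma)$ is analytic, diverges at $\Sigma_{\mathrm{ph}}$, and satisfies $0<\chi(\pi)<\pi$, this determines $\Sigma_{\mathrm{ph}}$ and $\chi$ on all of $(\Sigma_{\mathrm{ph}},\pi]$.

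Second, we set $W=a(1+U)$. Its value at the observer, $W_{O}=1+4n^2/b_{O}^2$, is known, and Eq.~(\ref{eq:diff}) becomes
\begin{equation}
\frac{\chi(\Sigma)-\chi(\pi-\Sigma)}{2Y}=\int_{W_{O}}^{Y^2}\frac{\mathrm{d}\xi}{\mathrm{d}W}\frac{\mathrm{d}W}{\sqrt{Y^2-W}}.
\end{equation}
This is Abel's integral equation, familiar from the inverse problems of classical mechanics \cite{Landau1976}. If $h(Y^2)$ denotes its left-hand side, the unique solution is
\begin{equation}
\xi(W)-\xi_{O}=\frac{1}{\pi}\int_{W_{O}}^{W}\frac{h(x)\,\mathrm{d}x}{\sqrt{W-x}},\qquad W_{O}<W<W_{\mathrm{ph}}.
\end{equation}
Hence we know $W(\xi_{O}+\eta)$ for $\eta$ in an interval. Because $W$ is a trigonometric polynomial, we know it for all $\eta$.

Third, by (U1) and (U2) the first critical point of $W(\xi_{O}+\eta)$ to the left of $\eta=0$ lies at $\eta=-\xi_{O}$. This gives $\xi_{O}$ and the function $W(\xi)$ itself. From $W(0)=a$ we read off $\Lambda n^2$, and from the coefficients in Eq.~(\ref{eq:U}) we read off $m/n$ and $e^2/n^2$. Finally, $\xi_{O}$ and $\xi_{L}=\xi_{O}-\chi(\pi)$ give $r_{O}/n$ and $r_{L}/n$. This proves the claim. A common rescaling of all lengths does not change any angle, and so the scale cannot be recovered from the lens map.

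\section{Summary and Conclusions}\label{Sec:Summary}
We have determined the singularities and the multiplicity of the exact lens map of the charged NUT--de Sitter black holes. No weak-field or strong deflection approximation was used, and the gravitomagnetic charge did not have to be small. The central step was the inequality $Y''+Y/4>0$, which relates the opening angle of the cone to the phase of the light ray.

As first main result we found that the critical curves are the Einstein rings of the point behind the observer and exactly one circle of folds in each band. As second main result we obtained the number of images of every source. The sphere of light sources consists of a region with infinitely many images, a belt in which the number is finite and changes by two at each fold caustic, and a blind cap. The boundary of the first region is $\tan(\gamma/2)=b_{\mathrm{ph}}/(2n)$. As third main result we showed that the lens map determines all five dimensionless parameters.

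The image line provides a simple signature of the gravitomagnetic charge. In a static and spherically symmetric spacetime the line through two images of a point source passes through the center of the shadow. For $n\neq0$ it does not, and its distance from the center in units of the shadow radius is $\tan(\gamma/2)/\tan(\gamma_{\infty}/2)$. To see that this distance is nonzero we need neither the position of the source nor a time delay.

Our results have three limitations. They belong to geometric optics, and diffraction will smooth the folds and the edge of the blind cap. The recovery of the parameters is a uniqueness statement for exact data with known source directions, and we have not studied its stability under measurement errors. Finally, we have not included spin, which breaks the rotational symmetry of the lens map and can also displace images. It remains open which of the features found here persist for Kerr-Newman-NUT black holes.

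\appendix
\section{The upper bound for $\ell''$}\label{Sec:AppA}
In this appendix we prove Eq.~(\ref{eq:upper}). Let $v=\sqrt{U}$ be the analytic square root near $\xi=0$ with $v=\xi-\tilde{m}\xi^2/(2n)+O(\xi^3)$, and let $v_{\mathrm{ph}}=\sqrt{U_{\mathrm{ph}}}$. We write the inverse function as
\begin{equation}
\xi(v)=\sum_{k\geq1}c_{k}v^k,\qquad c_{1}=1,\qquad c_{2}=\frac{\tilde{m}}{2n}>0.
\end{equation}
With $G=\mathrm{d}\xi/\mathrm{d}v$ and $v=\sqrt{\varepsilon}\sin\psi$ the integral in Eq.~(\ref{eq:ell}) becomes
\begin{equation}\label{eq:ellG}
\ell(\varepsilon)=2\int_{0}^{\pi/2}G(\sqrt{\varepsilon}\sin\psi)\,\mathrm{d}\psi.
\end{equation}
We will show that the series converges for $|v|<v_{\mathrm{ph}}$ and that
\begin{equation}\label{eq:ck}
0\leq U_{\mathrm{ph}}c_{k+2}\leq c_{k}\qquad\text{for all }k\geq1.
\end{equation}
The link between real critical points and functions which preserve a half plane is classical; see, e.g., Ref.~\cite{Eremenko2012}. A different expansion with positive terms for the Schwarzschild bending angle was given in Ref.~\cite{Pantig2026}.

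We use the following form of Nevanlinna's representation theorem \cite{Donoghue1974}. Let $I$ be an open real interval containing $0$. Let $g$ be holomorphic on the union of $I$ and the upper and lower half planes, real on $I$, and such that $\operatorname{Im}g\geq0$ on the upper half plane. Then
\begin{equation}
g(z)=g(0)+\beta z+\int_{\mathbb{R}\setminus I}\left(\frac{1}{t-z}-\frac{1}{t}\right)\mathrm{d}\sigma(t)
\end{equation}
with a constant $\beta\geq0$ and a positive measure $\sigma$. In particular, the Taylor coefficients of $g$ at $0$ are
\begin{equation}\label{eq:moments}
g_{1}=\beta+\int t^{-2}\,\mathrm{d}\sigma,\qquad g_{k}=\int t^{-k-1}\,\mathrm{d}\sigma\quad(k\geq2).
\end{equation}

\subsection{The odd coefficients}
The function $U$ is entire and $2\pi$ periodic, and $|U|\rightarrow\infty$ uniformly for $|\operatorname{Im}\xi|\rightarrow\infty$. Hence a solution of $U(\xi)=v^2$ can be continued analytically along any path as long as $\xi$ does not run into a critical point of $U$. By (U1) all critical points are real. We continue $\xi(v)$ along the rays from $v=0$.

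Along the real axis the continuation exists for $|v|<v_{\mathrm{ph}}$ by (U2). Along a ray which is neither real nor imaginary $v^2$ is not real. Thus $\xi$ is not real and cannot reach a critical point. Along the positive imaginary axis $\xi(v)$ traces a simple arc on which $U$ is real and strictly decreasing, and this arc starts into the upper half plane. If it returned to the real axis, it would enclose, together with a real segment, a bounded domain on whose boundary the harmonic function $\operatorname{Im}U$ vanishes. This is impossible because $U$ is not constant. So the arc stays in the upper half plane and meets no critical point. The negative imaginary axis follows by complex conjugation.

Consequently $\xi(v)$ is holomorphic on the plane cut along the real half lines $|v|\geq v_{\mathrm{ph}}$. For $\operatorname{Im}v>0$ its imaginary part never vanishes, and it is positive because $c_{1}=1$. We can therefore apply Eq.~(\ref{eq:moments}) with a measure supported on $|t|\geq v_{\mathrm{ph}}$. For odd $k$ the powers $t^{-k-1}$ are positive, and Eq.~(\ref{eq:ck}) follows.

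\subsection{The even coefficients}
We define
\begin{equation}
g(z)=\frac{\xi(\sqrt{z})+\xi(-\sqrt{z})}{2}=\sum_{j\geq1}c_{2j}z^j,\qquad d(z)=\frac{\xi(\sqrt{z})-\xi(-\sqrt{z})}{2}.
\end{equation}
The function $g$ is holomorphic on $\mathbb{C}\setminus[U_{\mathrm{ph}},\infty)$ and real on $(-\infty,U_{\mathrm{ph}})$. For $\operatorname{Im}z>0$ we choose $\operatorname{Im}\sqrt{z}>0$. Then $\operatorname{Im}d>0$, so that $\sin d\neq0$, and $U(g+d)=U(g-d)=z$.

Suppose that $g(z)$ is real for some $z$ with $\operatorname{Im}z>0$. For real $g$ we can expand
\begin{equation}
U(g\pm d)=A_{0}+A_{1}\cos d+A_{2}\cos2d\pm(B_{1}\sin d+B_{2}\sin2d)
\end{equation}
with real coefficients depending on $g$. Since $U$ has degree two, $B_{2}$ vanishes only for isolated values of $g$. By the open mapping theorem $g$ takes all values of some real interval on the upper half plane, and so we may assume $B_{2}\neq0$. Now $U(g+d)=U(g-d)$ implies that $\cos d=-B_{1}/(2B_{2})$ is real. But then $z=A_{0}+A_{1}\cos d+A_{2}\cos2d$ is real, which is a contradiction.

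Hence $\operatorname{Im}g$ does not vanish on the upper half plane, and it is positive because $c_{2}>0$. We apply Eq.~(\ref{eq:moments}) with a measure supported on $[U_{\mathrm{ph}},\infty)$ and obtain Eq.~(\ref{eq:ck}) for even $k$.

\subsection{Summation}
Inserting the series into Eq.~(\ref{eq:ellG}) gives
\begin{equation}
\ell=\sum_{k\geq0}\ell_{k}\varepsilon^{k/2},\qquad\ell_{k}=(k+1)I_{k}c_{k+1}\geq0,\qquad I_{k}=2\int_{0}^{\pi/2}\sin^k\psi\,\mathrm{d}\psi.
\end{equation}
From $(k+2)I_{k+2}=(k+1)I_{k}$ and Eq.~(\ref{eq:ck}) we get $U_{\mathrm{ph}}(k+2)\ell_{k+2}\leq(k+3)\ell_{k}$. In the series for $\ell''$ the terms with $k=0$ and $k=2$ vanish, and the term with $k=1$ is negative. Therefore
\begin{equation}
4U_{\mathrm{ph}}\ell''\leq\sum_{k\geq1}k(k+2)U_{\mathrm{ph}}\ell_{k+2}\varepsilon^{k/2-1}\leq\sum_{k\geq1}\left[k(k-2)+5k\right]\ell_{k}\varepsilon^{k/2-1}=4\varepsilon\ell''+10\ell'.
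\end{equation}
This is Eq.~(\ref{eq:upper}).

\section{The lower bounds for $\ell$ and $\ell'$}\label{Sec:AppB}
In this appendix we prove Eq.~(\ref{eq:lower}). By Eqs.~(\ref{eq:U}) and (\ref{eq:P}) we have $G=\rho\sqrt{\Delta}/P$ for $r>r_{\mathrm{ph}}$. We will show that
\begin{equation}\label{eq:Gineq}
(U_{\mathrm{ph}}-U)\frac{\mathrm{d}\ln G}{\mathrm{d}U}\geq\frac{3}{8}\qquad\text{for }0<U<U_{\mathrm{ph}}.
\end{equation}

\subsection{Parametrization}
We choose units with $r_{\mathrm{ph}}=1$ and write $s=r-1>0$, $M=\tilde{m}$, and $\nu=1-M$. The condition $P(1)=0$ gives $2p=3M-1+n^2\nu$, and thus $\Delta(1)=\nu(1+n^2)/2$. Since $U_{\mathrm{ph}}>0$, we have $\nu>0$. With
\begin{equation}
B=\frac{1+n^2}{2\nu},\qquad\theta=1-MB
\end{equation}
we find $U_{\mathrm{ph}}=n^2/B$, $P=sT$, and $1-U/U_{\mathrm{ph}}=s^2S/\rho^2$, where
\begin{equation}
\rho=s^2+2s+2\nu B,\quad\Delta=s^2+2\nu s+\nu^2B,\quad T=s^2+3\nu s+2\nu\theta,\quad S=s^2+4s+4\theta.
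\end{equation}
Because $r=1$ is the largest root of $P$ and is simple, we have $0<\theta<1$. The condition $e^2\geq0$ reads $2p+2n^2=2\nu[B(2+\nu)-2]\geq0$, or
\begin{equation}\label{eq:Bbound}
\frac{1-B}{B}\leq\frac{\nu}{2}.
\end{equation}
Now we set $H=G\sqrt{1-U/U_{\mathrm{ph}}}=\sqrt{\Delta S}/T$. From Eq.~(\ref{eq:P}) we get $\mathrm{d}\ln(U_{\mathrm{ph}}-U)/\mathrm{d}s=8BT/(sS\rho)$, and therefore
\begin{equation}
(U_{\mathrm{ph}}-U)\frac{\mathrm{d}\ln G}{\mathrm{d}U}=\frac{1-\Theta}{2},\qquad\Theta=\frac{sS\rho}{4BT}\frac{\mathrm{d}\ln H}{\mathrm{d}s}.
\end{equation}
We have to show that $\Theta\leq1/4$. With $A=(1+M)s+2\nu$ multiplying out gives the two identities
\begin{equation}
(s+\nu)T-(s+2\nu)\Delta=\nu(1-B)A,\qquad(s+2)T-(s+\nu)S=-2Ms(s+\theta+1-B).
\end{equation}
We insert them into $\mathrm{d}\ln H/\mathrm{d}s=(s+\nu)/\Delta+(s+2)/S-(2s+3\nu)/T$ and obtain
\begin{equation}\label{eq:H}
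T\frac{\mathrm{d}\ln H}{\mathrm{d}s}=\frac{\nu(1-B)A}{\Delta}-\frac{2Ms(s+\theta+1-B)}{S}.
\end{equation}

\subsection{The two cases}
Case 1: Let $B\leq1$. The second term in Eq.~(\ref{eq:H}) is negative. Using Eq.~(\ref{eq:Bbound}) and $\Delta\geq s(s+2\nu)$ we get
\begin{equation}\label{eq:Theta1}
\Theta\leq\frac{1}{8}\,\frac{\nu\rho}{T}\,\frac{\nu SA}{(s+2\nu)T}.
\end{equation}
Since $\theta-\nu B=1-B\geq0$, comparing coefficients shows that $\nu\rho\leq T$. Moreover, $2\nu B=1+n^2>1$ implies $\nu>1/2>M\theta$. Hence
\begin{equation}
2(s+2\nu)T-\nu SA=(1+M^2)s^3+2\nu(2-M)s^2+4\nu(\nu-M\theta)s\geq0.
\end{equation}
So the last factor in Eq.~(\ref{eq:Theta1}) is at most $2$, and $\Theta\leq1/4$.

Case 2: Let $B>1$. For $s\geq B-1$ both terms in Eq.~(\ref{eq:H}) are negative. For $s<B-1$ we have $Ms<M(B-1)=\nu-\theta<\nu$. Together with $MB<1$ and $S\geq4s$ this gives
\begin{equation}
2Ms\Delta\leq2\nu s^2+4M\nu s^2+2\nu^2s\leq4\nu sA\leq\nu SA.
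\end{equation}
Thus the second term in Eq.~(\ref{eq:H}) is at most $2Ms(B-1)/S\leq\nu(B-1)A/\Delta$, and the sum of both terms is not positive. In this case we even have $\Theta\leq0$.

\subsection{Integration}
We have proved Eq.~(\ref{eq:Gineq}). Since $G=1$ at $U=0$, it implies
\begin{equation}
G\geq\left(1-\frac{U}{U_{\mathrm{ph}}}\right)^{-3/8}\geq1,\qquad\frac{\mathrm{d}G}{\mathrm{d}U}\geq\frac{3}{8U_{\mathrm{ph}}}\left(1-\frac{U}{U_{\mathrm{ph}}}\right)^{-11/8}.
\end{equation}
The first inequality and Eq.~(\ref{eq:ellG}) give $\ell\geq\pi$. With $x=\varepsilon/U_{\mathrm{ph}}$ the second one gives
\begin{equation}
\ell'\geq\frac{3}{4U_{\mathrm{ph}}}\int_{0}^{\pi/2}\frac{\sin^2\psi\,\mathrm{d}\psi}{(1-x\sin^2\psi)^{11/8}}=\frac{3\pi}{16U_{\mathrm{ph}}}\,{}_2F_1\!\left(\tfrac{11}{8},\tfrac{3}{2};2;x\right)=\frac{3\pi}{16U_{\mathrm{ph}}}(1-x)^{-7/8}\,{}_2F_1\!\left(\tfrac{5}{8},\tfrac{1}{2};2;x\right),
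\end{equation}
where the last step is Euler's transformation. The last hypergeometric series has positive terms and starts with $1$. With $1-x=\delta/U_{\mathrm{ph}}$ we obtain Eq.~(\ref{eq:lower}).

\begin{thebibliography}{99}
\bibitem{Griffiths2009} J. B. Griffiths and J. Podolsk\'{y}, \emph{Exact Space-Times in Einstein's General Relativity} (Cambridge University Press, Cambridge, England, 2009).
\bibitem{Newman1963} E. Newman, L. Tamburino, and T. Unti, Empty-space generalization of the Schwarzschild metric, J. Math. Phys. \textbf{4}, 915 (1963).
\bibitem{Misner1963} C. W. Misner, The flatter regions of Newman, Unti, and Tamburino's generalized Schwarzschild space, J. Math. Phys. \textbf{4}, 924 (1963).
\bibitem{Manko2005} V. S. Manko and E. Ruiz, Physical interpretation of the NUT family of solutions, Classical Quantum Gravity \textbf{22}, 3555 (2005).
\bibitem{Clement2015} G. Cl\'{e}ment, D. Gal'tsov, and M. Guenouche, Rehabilitating space-times with NUTs, Phys. Lett. B \textbf{750}, 591 (2015).
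\bibitem{Zimmerman1989} R. L. Zimmerman and B. Y. Shahir, Geodesics for the NUT metric and gravitational monopoles, Gen. Relativ. Gravit. \textbf{21}, 821 (1989).
\bibitem{NouriZonoz1997} M. Nouri-Zonoz and D. Lynden-Bell, Gravomagnetic lensing by NUT space, Mon. Not. R. Astron. Soc. \textbf{292}, 714 (1997), arXiv:gr-qc/9812094.
\bibitem{LyndenBell1998} D. Lynden-Bell and M. Nouri-Zonoz, Classical monopoles: Newton, NUT space, gravomagnetic lensing, and atomic spectra, Rev. Mod. Phys. \textbf{70}, 427 (1998).
\bibitem{Wei2012} S.-W. Wei, Y.-X. Liu, C.-E. Fu, and K. Yang, Strong field limit analysis of gravitational lensing in Kerr-Taub-NUT spacetime, J. Cosmol. Astropart. Phys. 10 (2012) 053.
\bibitem{Halla2020} M. Halla and V. Perlick, Application of the Gauss-Bonnet theorem to lensing in the NUT metric, Gen. Relativ. Gravit. \textbf{52}, 112 (2020).
\bibitem{Halla2023} M. Halla and V. Perlick, Gravitational lensing in Brill spacetimes, arXiv:2210.01611.
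\bibitem{Frost2022} T. C. Frost, Gravitational lensing in the charged NUT--de Sitter spacetime, Phys. Rev. D \textbf{105}, 064064 (2022), arXiv:2112.10260.
\bibitem{Frost2023} T. C. Frost, Gravitational lensing of massive particles in the charged NUT spacetime, arXiv:2304.12563.
\bibitem{deLeon2025} E. de Leon, C. Klein, and D. Korotkin, Gravitational lensing and shadows in the toron solution of Einstein's equations using ray tracing methods, arXiv:2501.04509.
\bibitem{Willenborg2026} F. Willenborg, Wave optical imaging by point-source scattering for a TNdS black hole, arXiv:2601.03118.
\bibitem{Perlick2004} V. Perlick, Exact gravitational lens equation in spherically symmetric and static spacetimes, Phys. Rev. D \textbf{69}, 064017 (2004).
\bibitem{Hasse2006} W. Hasse and V. Perlick, A Morse-theoretical analysis of gravitational lensing by a Kerr-Newman black hole, J. Math. Phys. \textbf{47}, 042503 (2006).
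\bibitem{Boulware1976} D. G. Boulware, L. S. Brown, R. N. Cahn, S. D. Ellis, and C. Lee, Scattering on magnetic charge, Phys. Rev. D \textbf{14}, 2708 (1976).
\bibitem{Schwinger1976} J. Schwinger, K. A. Milton, W.-Y. Tsai, L. L. DeRaad, and D. C. Clark, Nonrelativistic dyon-dyon scattering, Ann. Phys. (N.Y.) \textbf{101}, 451 (1976).
\bibitem{Islam1983} J. N. Islam, The cosmological constant and classical tests of general relativity, Phys. Lett. A \textbf{97}, 239 (1983).
\bibitem{Grenzebach2014} A. Grenzebach, V. Perlick, and C. L\"{a}mmerzahl, Photon regions and shadows of Kerr-Newman-NUT black holes with a cosmological constant, Phys. Rev. D \textbf{89}, 124004 (2014).
\bibitem{Bozza2002} V. Bozza, Gravitational lensing in the strong field limit, Phys. Rev. D \textbf{66}, 103001 (2002).
\bibitem{Landau1976} L. D. Landau and E. M. Lifshitz, \emph{Mechanics}, 3rd ed. (Pergamon, Oxford, 1976), Secs. 12 and 18.
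\bibitem{Eremenko2012} A. Eremenko and P. Yuditskii, Comb functions, Contemp. Math. \textbf{578}, 99 (2012).
\bibitem{Pantig2026} R. C. Pantig and A. \"{O}vg\"{u}n, An elementary-moment series with a uniform truncation bound for Schwarzschild light deflection, arXiv:2612.44157.
\bibitem{Donoghue1974} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation} (Springer, Berlin, 1974), Chap. II.
\end{thebibliography}

\end{document}
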